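\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\EE}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[The Kato property without disjoint copies of $\ell_2$]{Rearrangement invariant spaces with the Kato property and no disjoint copies of $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has the {\it Kato property} if every strictly singular operator on it is compact. We answer in the negative the question whether a rearrangement invariant (r.i.) space on $[0,1]$ with this property must be $2$-disjointly homogeneous, and also the same question for Orlicz spaces. For every increasing concave function $\varphi$ equivalent neither to $1$ nor to $t$, we construct a reflexive r.i. space with fundamental function $\varphi$ which has the Kato property and in which no disjoint sequence is equivalent to the basis of $\ell_2$. It is superreflexive if the dilation indices of $\varphi$ are non-trivial. Moreover, for every $1<p<\infty$ some $p$-disjointly homogeneous r.i. space has the Kato property. In the positive direction, the product of two strictly singular operators on any reflexive disjointly homogeneous r.i. space is compact.
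\end{abstract}

\maketitle

Primary classification: 46E30

Secondary classification(s): 46B03, 46B42, 46B70, 47B07

\section{Introduction}

An operator is {\it strictly singular} if it is bounded below on no infinite-dimensional subspace. A Banach space has the {\it Kato property} if all strictly singular operators on it are compact. Hilbert space and the spaces $\ell_p$, $1\le p<\infty$, have this property \cite{Kato,GMF}. The spaces $L_p[0,1]$, $p\ne2$, do not, although there every strictly singular operator has compact square \cite{Mil}. These facts are usually explained by the behaviour of disjoint sequences. A Banach lattice is {\it disjointly homogeneous} (DH) if any two normalized disjoint sequences in it have equivalent subsequences $\{x_{n_k}\}$ and $\{y_{n_k}\}$ \cite{FTT}. It is {\it $p$-DH} if from each such sequence one can extract a copy of the unit vector basis of $\ell_p$.

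Flores, Hern\'andez, Semenov and Tradacete \cite{FHST} proved that a $2$-DH rearrangement invariant (r.i.) space on $[0,1]$ with positive lower Boyd index has the Kato property. Astashkin \cite{A21} weakened the assumption on the index and showed that it cannot simply be dropped. He also constructed, by complex interpolation, $p$-DH r.i. spaces with any non-trivial fundamental function \cite{A15}. The converse problem is the subject of \cite{HST} and of \cite[Section~8]{FHT}: {\it must an r.i. space on $[0,1]$ with the Kato property be $2$-DH?} These works contain a counterexample on $(0,\infty)$. On $[0,1]$ they leave the question open, even for Orlicz spaces.

The aim of this paper is to solve this problem. It turns out that the Kato property does not force even one disjoint sequence to span $\ell_2$. For every increasing concave $\varphi$ equivalent neither to $1$ nor to $t$, we construct a reflexive r.i. space with fundamental function $\varphi$ which has the Kato property and no disjoint $\ell_2$-sequence (Theorem~\ref{main}). If the dilation indices of $\varphi$ are non-trivial, the space is superreflexive. This also determines all fundamental functions of spaces with the Kato property (Corollary~\ref{fund}). The question for Orlicz spaces has a negative answer as well (Theorem~\ref{orlicz}). Furthermore, for every $1<p<\infty$ there is a $p$-DH r.i. space with the Kato property (Corollary~\ref{allp}).

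All these examples rest on Theorem~\ref{crit}. For a class of r.i. spaces introduced below, it reduces the Kato property to three kinds of explicit operators. The same tools show that the product of two strictly singular operators on a reflexive DH r.i. space is compact (Theorem~\ref{square}). The corresponding results of \cite{FHST,A21} involve assumptions on the Boyd indices.

For Theorem~\ref{main} we need a symmetric sequence space which can be recovered from each of its disjoint sequences, as $\ell_p$ can, but is incomparable with $\ell_2$. It is built in Section~5. The norms used there are defined implicitly, in the tradition of Schlumprecht's space \cite{Sch,AS}, with a growth constraint of the kind introduced by Odell and Schlumprecht \cite{OS}. Our equation is not monotone in the unknown norms, and we solve it by Schauder's theorem. The idea of transferring homogeneity through Calder\'on--Lozanovskii products comes from \cite{CKKM} and \cite{A15}. In Section~6 we pass to function spaces by real interpolation between Lorentz and Marcinkiewicz spaces, following the line of \cite[Section~5]{A15}.

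\section{Preliminaries}

\subsection{Rearrangement invariant spaces}
Scalars are real, $m$ is Lebesgue measure, and $r_k$ are the Rademacher functions. For r.i. spaces and Banach lattices we refer to \cite{KPS,LT2}. We write $x^*$ for the decreasing rearrangement of $|x|$ and $X'$ for the K\"othe dual of $X$. Fundamental functions are normalized by $\varphi(1)=1$, so that $\|x\|_{L_1}\le\|x\|_X$.

For an increasing concave $\varphi$ on $[0,1]$ put $\tilde\varphi(t)=t/\varphi(t)$. The function $\varphi$ is equivalent neither to $1$ nor to $t$ exactly when
\begin{equation}\label{nontriv}
\lim_{t\to0}\varphi(t)=\lim_{t\to0}\tilde\varphi(t)=0.
\end{equation}
Its dilation indices are {\it non-trivial} if, for some $C,\varepsilon>0$,
$$
C^{-1}(t/s)^{\varepsilon}\le\varphi(t)/\varphi(s)\le C(t/s)^{1-\varepsilon},\qquad 0<s\le t\le1 .
$$
The Lorentz space $\Lambda(\varphi)$ and the Marcinkiewicz space $M(\tilde\varphi)$ have the norms
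$$
\int_0^1x^*\,d\varphi\qquad\text{and}\qquad\sup_{0<t\le1}\frac{\varphi(t)}t\int_0^tx^*\,ds .
$$
Both have fundamental function $\varphi$, and the first norm majorizes the second. Up to equivalent norms, $M(\tilde\varphi)'=\Lambda(\psi)$ and $\Lambda(\varphi)'=M(\tilde\psi)$, where $\psi$ is the least concave majorant of $\tilde\varphi$.

Let $X$ be a reflexive r.i. space. It has order continuous norm and the Fatou property, and $X^*=X'$. Bounded disjoint sequences in $X$ are weakly null. Any operator which is a contraction on $L_1$ and on $L_\infty$ is a contraction on $X$. A bounded sequence in $X$ is {\it equi-integrable} if $\sup_n\|x_n\chi_A\|\to0$ as $m(A)\to0$. We use the following standard facts.

(F1) A sequence tending to zero in measure has a subsequence which differs from a disjoint sequence by a norm null one. If it is also equi-integrable, it is norm null. If a bounded sequence is not equi-integrable, then $\inf_k\|x_{n_k}\chi_{B_k}\|>0$ for a subsequence and some disjoint sets $B_k$.

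(F2) Every weakly null sequence has a subsequence $g_n+d_n$, where $\{g_n\}$ is weakly null and equi-integrable and $\{d_n\}$ is bounded and disjoint (see \cite{Weis}). Indeed, by Helly's theorem we may assume that $x_n^*\to f\in X$ a.e. Then $\|x_n^*\chi_{(t_n,1]}-f\|\to0$ if $t_n\to0$ slowly enough. The part of $x_n$ corresponding to $(t_n,1]$ is equi-integrable, and (F1) applies to the rest.

(F3) For each $\varepsilon>0$, a weakly null equi-integrable sequence has a subsequence which is $\varepsilon$-close, term by term, to a weakly null sequence bounded in $L_\infty$. To see this, truncate and subtract the weak limit of the truncations.

\subsection{Symmetric sequence spaces}
A {\it symmetric norm} on $\mathbb R^d$ or $c_{00}$ is a norm invariant under permutations and changes of signs, with $\|e_1\|=1$. A {\it symmetric sequence space} is the completion of $c_{00}$ in such a norm. Two such spaces are {\it incomparable} if neither is contained in the other. For $A\subset\mathbb N$ we write $Ay=y\chi_A$.

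A symmetric norm $\nu$ is $q$-convex with constant one if and only if $\nu(y)=u(|y|^q)^{1/q}$ for a symmetric norm $u$. The same then holds for all smaller exponents, and $\nu(y+z)^q\le\nu(y)^q+\nu(z)^q$ for disjoint $y,z$.

The {\it Calder\'on--Lozanovskii product} $F^{1/2}G^{1/2}$ is given on $c_{00}$ by
$$
\|x\|=\min\{\|a\|_F^{1/2}\|b\|_G^{1/2}:\ x^2\le ab,\ a,b\ge0\}.
$$
By Lozanovskii's theorem \cite{Loz}, its dual norm is that of $(F^*)^{1/2}(G^*)^{1/2}$.

\subsection{Homogeneity with respect to a family of spaces}
Let $E$ be a symmetric sequence space. A sequence $\{x_n\}$ in a Banach space $X$ is {\it $E$-dominated} if $\|\sum a_nx_n\|\le C\|a\|_E$ for $a\in c_{00}$. We call it {\it $E$-normed} if there is an $E^*$-dominated sequence $\{y_n\}\subset X^*$ with $\inf_n|\langle x_n,y_n\rangle|>0$. Both properties pass to subsequences.

Let $\cE$ be a family of reflexive symmetric sequence spaces. A reflexive lattice $X$ of functions or sequences will be called {\it $\cE$-homogeneous} if every seminormalized disjoint sequence in $X$ (resp. in $X^*$) has a subsequence which is $E$-normed (resp. $E^*$-normed) for some $E\in\cE$. If $\cE=\{E\}$, we say {\it $E$-homogeneous}. For example, let $1<p<\infty$ and $1/p+1/p'=1$. A $p$-DH space has no sublattice isomorphic to $c_0$ or $\ell_1$, so it is reflexive. If its dual is $p'$-DH, it is $\ell_p$-homogeneous.

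If $\{u_n\}$ is $E$-dominated and the sets $A_n$ are disjoint, then $\{u_n\chi_{A_n}\}$ is $E$-dominated too. Indeed, $\sum a_nu_n\chi_{A_n}$ is the average over signs of $(\sum\epsilon_j\chi_{A_j})(\sum\epsilon_na_nu_n)$. Hence, for a disjoint $E$-normed sequence, we may take $\supp y_n\subset\supp x_n$ and $x_ny_n\ge0$.

\begin{lemma}\label{factor}
{\rm(a)} Let $T$ be an operator on an $\cE$-homogeneous lattice $X$, and let $\inf\|Tx_n\|>0$ for a bounded disjoint sequence $\{x_n\}$. Then there are $E\in\cE$ and an operator $J:E\to X$ with $\inf\|TJe_k\|>0$.

{\rm(b)} Let $E$ be reflexive, and let $\{x_n\}\subset X$ be weakly null and $E$-normed. Then there are a subsequence and an operator $G:X\to E$ with $Gx_{n_k}=e_k$.
\end{lemma}

\begin{proof}
(a) Let $z_n$ be a norm one functional norming $Tx_n$. The functions $y_n=(T^*z_n)\chi_{\supp x_n}$ are disjoint and seminormalized. So there is an $E$-dominated sequence $\{u_k\}$ with $\supp u_k\subset\supp x_{n_k}$ and $\inf\langle u_k,y_{n_k}\rangle>0$. Since $\langle u_k,y_{n_k}\rangle=\langle Tu_k,z_{n_k}\rangle$, we can put $Je_k=u_k$.

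(b) Take an $E^*$-dominated sequence with $\langle x_n,y_n\rangle=1$. It is weakly null, so after passing to a subsequence $\sum_{j\ne k}|\langle x_j,y_k\rangle|<1$. The operator $G_0x=(\langle x,y_k\rangle)_k$ maps $X$ into $E$, and $\sum\|G_0x_k-e_k\|<1$. Compose it with the inverse of the automorphism $e_k\mapsto G_0x_k$ of $E$.
\end{proof}

\section{Strictly singular operators and the Rademacher functions}

For an r.i. space $X$ and symmetric sequence spaces $E,F$, consider the following maps, which need not be bounded:
$$
I_{E,F}:E\to F,\quad e_k\mapsto e_k;\qquad R_E:E\to X,\quad e_k\mapsto r_k;
$$
$$
C_E:X\to E,\quad x\mapsto\Big(\int_0^1xr_k\,dt\Big)_{k=1}^\infty .
$$

\begin{theor}\label{crit}
Let $X$ be an $\cE$-homogeneous r.i. space on $[0,1]$. If none of the maps $I_{E,F}$, $R_E$, $C_E$ $(E,F\in\cE)$ is a bounded strictly singular operator, then $X$ has the Kato property. The converse holds if every $E\in\cE$ is isomorphic to a complemented subspace of $X$.
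\end{theor}

By Khintchine's inequality in $L_1$, boundedness of $R_E$ implies $E\subset\ell_2$. Since $C_E^*e_k=r_k$, boundedness of $C_E$ implies $E^*\subset\ell_2$. Thus
\begin{equation}\label{unb}
R_E\text{ and }C_E\text{ are unbounded if $E$ is incomparable with }\ell_2 .
\end{equation}

The next lemma allows us to avoid all assumptions on the Boyd indices. It is an operator form of the selection theorems for lacunary subsequences (cf. \cite{AF,ARad}) and uses the classical device of Riesz products.

\begin{lemma}\label{riesz}
Let $\{x_n\}$ be a weakly null sequence in a reflexive r.i. space $X$.

{\rm(a)} If $\sup\|x_n\|_{L_\infty}<\infty$, then $Vr_k=x_{n_k}$ for some subsequence and some operator $V$ on $X$.

{\rm(b)} If $\inf\|x_n\|_{L_1}>0$, then $Wx_{n_k}=r_k$ for some subsequence and some operator $W$ on $X$.
\end{lemma}

\begin{proof}
Let $m(A)>0$, and let $\{\emptyset,A\}=\cF_0\subset\cF_1\subset\dots$ be finite algebras of subsets of $A$, with conditional expectations $\EE_k$. Suppose that $h_k$ is $\cF_k$-measurable, $|h_k|\le1$ and $\EE_{k-1}h_k=0$. The kernels
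$$
K_n(s,t)=\chi_A(s)\prod_{k=1}^n\big(1+h_k(s)r_k(t)\big)
$$
are non-negative, with $\int K_n\,dt=\chi_A(s)$ and $\int K_n\,ds=m(A)$. Therefore
$$
V_nf=\int K_n(\cdot,t)f(t)\,dt,\qquad W_nf=\int K_n(s,\cdot)f(s)\,ds
$$
are contractions on $L_1$ and $L_\infty$, hence on $X$. Let $V_0,W_0$ be their cluster points in the weak operator topology. Clearly $V_0r_k=h_k$. If $d$ is $\cF_k$-measurable, $\EE_{k-1}d=0$, and $\EE_{k-1}(dh_k)$ equals a constant $c$ on $A$, then successive conditioning gives
\begin{equation}\label{W0}
W_0d=c\,m(A)\,r_k .
\end{equation}

We choose the algebras inductively. Given $\cF_{k-1}$, take $n_k$ large and then $\cF_k$ fine. By weak nullity and order continuity, this makes $d_k=(\EE_k-\EE_{k-1})(x_{n_k}\chi_A)$ as close to $x_{n_k}\chi_A$ in $X$ as we wish.

(a) Take $A=[0,1]$, $\sum\|x_{n_k}-d_k\|<\infty$ and $h_k=d_k/b$, where $b>2\sup\|x_n\|_{L_\infty}$. Then $Vx=bV_0x+\sum_k\langle x,r_k\rangle(x_{n_k}-d_k)$ is the required operator.

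(b) The sequence is uniformly integrable, so we may assume that $|x_n|\to w\ne0$ weakly in $L_1$. Choose $c>0$ so that $A=\{w>3c\}$ has positive measure. Since $\cF_{k-1}$ is finite, we can arrange that $\EE_{k-1}|d_k|\ge2c$ on $A$, and also that $\sum\|x_{n_k}\chi_A-d_k\|<c\,m(A)$. Put
$$
h_k=\frac{c\,(\sign d_k-\EE_{k-1}\sign d_k)}{\EE_{k-1}|d_k|}.
$$
Then $|h_k|\le1$, $\EE_{k-1}h_k=0$ and $\EE_{k-1}(d_kh_k)=c$. By \eqref{W0}, the operator $(c\,m(A))^{-1}W_0$ sends $x_{n_k}$ to $r_k+w_k$, where $\sum\|w_k\|<1$. Compose it with the inverse of $x\mapsto x+\sum\langle x,r_k\rangle w_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that $T$ is strictly singular and not compact. Then $\inf\|Tx_n\|>0$ for some weakly null sequence. We pass to subsequences freely; this is harmless because the bases of the spaces in $\cE$ are symmetric. By (F2), (F3) and Lemma~\ref{factor}(a), we may assume that either

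(I) $\{x_n\}$ is bounded in $L_\infty$, or

(II) $x_n=Je_n$ for some $E\in\cE$ and some operator $J:E\to X$.

\noindent If $\|Tx_n\|_{L_1}\not\to0$, apply Lemma~\ref{riesz}(b). Otherwise, by (F1), $\{Tx_n\}$ has an $F$-normed subsequence with $F\in\cE$, and Lemma~\ref{factor}(b) applies. So we may also assume that either

(i) $\inf\|Tx_n\|_{L_1}>0$ and $WTx_n=r_n$ for an operator $W$ on $X$, or

(ii) $GTx_n=e_n$ for an operator $G:X\to F$.

In case (I,i), Lemma~\ref{riesz}(a) gives $WTVr_k=r_{n_k}$. Thus $WTV$ is an isometry on the span of the Rademacher functions, which is impossible. In case (II,i) we have $WTJ=R_E$, and in case (II,ii) we have $GTJ=I_{E,F}$. So one of these maps is bounded and strictly singular.

In case (I,ii), the functions $g_n=T^*G^*e_n$ are weakly null in $X^*$, and $\langle x_n,g_n\rangle=1$. Hence $\inf\|g_n\|_{L_1}>0$. Lemma~\ref{riesz}(b) gives an operator $W$ on $X^*$ with $Wg_{n_k}=r_k$. The $n_k$-th coordinate of $GTW^*x$ is then $\langle x,r_k\rangle$. So $C_F$ factors through $T$, and is bounded and strictly singular. This proves the first assertion.

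For the converse, note that none of the three maps is compact. If one of them is bounded and strictly singular, composing it with projections and embeddings gives a strictly singular non-compact operator on $X$.
\end{proof}

Disjoint characteristic functions span a complemented subspace of any reflexive r.i. space, so we obtain the following description.

\begin{cor}\label{pdh}
Let $1<p<\infty$, and let $X$ be a $p$-DH r.i. space whose dual is $p'$-DH. Then $X$ has the Kato property if and only if neither $R_{\ell_p}$ nor $C_{\ell_p}$ is a bounded strictly singular operator.
\end{cor}

\begin{cor}\label{allp}
There is an increasing concave $\varphi$ such that, for every $1<p<\infty$, the complex interpolation space $[M(\tilde\varphi),\Lambda(\varphi)]_{1/p}$ is $p$-DH and has the Kato property.
\end{cor}

\begin{proof}
Under \eqref{nontriv} this space $X$ is $p$-DH and has fundamental function equivalent to $\varphi$. Its dual is the space of the same kind for $\tilde\varphi$ and $p'$ (see \cite[Theorem~1]{A15} and its proof). Since $r_1+\dots+r_n=n$ on a set of measure $2^{-n}$, boundedness of $R_{\ell_p}$ implies $n\varphi(2^{-n})\le Cn^{1/p}$. Likewise, boundedness of $C_{\ell_p}$ implies $n\tilde\varphi(2^{-n})\le Cn^{1/p'}$.

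Take a continuous positive function which is alternately constant and proportional to $t$ on the intervals $[2^{-n_{i+1}},2^{-n_i}]$, where $0=n_0<n_1<\dots$. It is quasi-concave; let $\varphi$ be its least concave majorant. Then \eqref{nontriv} holds. If $n_i$ increases fast enough, each of $\varphi(2^{-n})$ and $\tilde\varphi(2^{-n})$ exceeds $1/\log n$ infinitely often. So both maps are unbounded for every $p$.
\end{proof}

\begin{rem}
If the Boyd indices of $X$ are non-trivial, then $R_{\ell_2}$ and $C_{\ell_2}$ are bounded. Hence $R_{\ell_p}$ is bounded and strictly singular for $p<2$, and so is $C_{\ell_p}$ for $p>2$. For such spaces we need other families $\cE$, which are found in the following sections.
\end{rem}

\begin{theor}\label{square}
If $T_1,T_2$ are strictly singular operators on a reflexive DH r.i. space on $[0,1]$, then $T_2T_1$ is compact.
\end{theor}

\begin{proof}
We claim that a strictly singular operator $T$ maps

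$(\alpha)$ weakly null equi-integrable sequences to sequences null in $L_1$;

$(\beta)$ bounded disjoint sequences to equi-integrable sequences.

\noindent Assertion $(\alpha)$ follows from (F3) and Lemma~\ref{riesz}, as in case (I,i) above. If $(\beta)$ fails for $\{x_n\}$, we may assume that $\|(Tx_n)\chi_{B_n}\|>\delta>0$ for disjoint sets $B_n$. Let $P_n$ be the averaging operator over a finite partition of $B_n$, chosen so that $\|P_nTx_n\|>\delta$. We have $P_jTx_n\to0$ when one index is fixed and the other tends to infinity. Pass to a subsequence with $\sum_{j\ne n}\|P_jTx_n\|<\infty$. Then $P=\sum P_j$ is a contraction, and $\{PTx_n\}$ is a summable perturbation of the seminormalized disjoint sequence $\{P_nTx_n\}$. By disjoint homogeneity, $PT$ is an isomorphism on the span of a subsequence of $\{x_n\}$, a contradiction.

By (F2), it suffices to test $T_2T_1$ on the two kinds of sequences in $(\alpha)$ and $(\beta)$. If $\{x_n\}$ is disjoint, then $\{T_1x_n\}$ and $\{T_2T_1x_n\}$ are equi-integrable by $(\beta)$, and the latter is null in $L_1$ by $(\alpha)$. If $\{x_n\}$ is weakly null and equi-integrable, both sequences are null in $L_1$ by $(\alpha)$. Then a subsequence of the latter is equi-integrable by (F1) and $(\beta)$. In both cases a subsequence of $\{T_2T_1x_n\}$ is norm null.
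\end{proof}

\section{An Orlicz space with the Kato property which is not disjointly homogeneous}

\begin{theor}\label{orlicz}
There is a reflexive Orlicz space $L_\Phi$ on $[0,1]$ which has the Kato property and is not DH. In particular, it is not $2$-DH.
\end{theor}

\begin{proof}
Let $h(u)=\frac18\log(1+u)\sin\log(1+u)$ for $u\ge0$. This function is unbounded above and below and vanishes at $u_i=e^{\pi i}-1$, $i=0,1,\dots$. Also $|h'|\le1/8$ and $h'(u)\to0$ as $u\to\infty$. Put $t_i=u_0+\dots+u_i$ and
$$
H(t)=0\quad(t\le0),\qquad H(t)=h(t_i-t)\quad(t_{i-1}\le t\le t_i).
$$
Then $H$ is Lipschitz with constant $1/8$. Define
\begin{gather*}
\Phi(v)=\int_0^vse^{H(\log s)}ds,\qquad N_0(\lambda)=\int_0^\lambda\min(s,1)\,ds,\\
N_1(\lambda)=\int_0^\lambda\min(s,1)\,e^{h(\log^+(1/s))}ds .
\end{gather*}
The integrands are non-decreasing, so these are Orlicz functions. Moreover, $N_j(\lambda)\le\lambda$ and $\Phi(v)\asymp v^2e^{H(\log v)}$. For $v=e^t$ and $\lambda=e^{-u}\le1$ we have
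\begin{equation}\label{ratio}
\frac{\Phi(\lambda v)}{\Phi(v)}\asymp\lambda^2e^{H(t-u)-H(t)},\qquad N_0(\lambda)\asymp\lambda^2,\qquad N_1(\lambda)\asymp\lambda^2e^{h(u)} .
\end{equation}
The indices of $\Phi$, and those of $N_1$ at zero, lie in $[15/8,17/8]$. Hence $L_\Phi$ and $\ell_{N_1}$ are reflexive, and $L_3\subset L_\Phi\subset L_{3/2}$. The spaces $\ell_{N_0}=\ell_2$ and $\ell_{N_1}$ are incomparable. We show that $L_\Phi$ is $\{\ell_2,\ell_{N_1}\}$-homogeneous.

Let $\{x_n\}$ be disjoint with $\int\Phi(|x_n|)=1$. Let $\{y_n\}$ be bounded in $L_\Phi^*$, with $x_ny_n\ge0$ and $\inf\int x_ny_n>0$. We claim that, after passing to a subsequence, there are $N\in\{N_0,N_1\}$ and sets $B_n\subset\supp x_n$ such that $\inf\int_{B_n}x_ny_n>0$ and, uniformly in $n$,
\begin{equation}\label{local}
\Phi(\lambda|x_n(s)|)\asymp N(\lambda)\,\Phi(|x_n(s)|),\qquad s\in B_n,\quad e^{-n}\le\lambda\le1 .
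\end{equation}
Let $\rho(t)$ be the distance from $t$ to the set $\{t_i\}$. There are two cases.

Suppose first that, for some $d$, the integrals of $x_ny_n$ over $\{\rho(\log|x_n|)\le d\}$ do not tend to zero. Since $m(\supp x_n)\to0$, the integrals over $\{|x_n|\le K\}$ tend to zero for each $K$. So we can choose the subsequence and $B_n$ in such a way that, at each point of $B_n$, the number $t=\log|x_n|$ is within $d$ of some $t_i$ with $u_i\ge n$. Then $|H(t-u)-H(t)-h(u)|\le d/4$ for $0\le u\le n$. By \eqref{ratio}, we get \eqref{local} with $N=N_1$.

In the opposite case we can make $\rho(\log|x_n|)$ as large on $B_n$ as we wish. Since $H'(t)\to0$ as $\rho(t)\to\infty$, we can ensure that $|H(t-u)-H(t)|\le1$ there for $0\le u\le n$. This gives \eqref{local} with $N=N_0$.

By \eqref{local} and the convexity of $\Phi$, for $|a_n|\le1$ we have
$$
\int\Phi\Big(\Big|\sum a_nx_n\chi_{B_n}\Big|\Big)\le\sum\big(CN(|a_n|)+e^{-n}\big).
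$$
Thus $\{x_n\chi_{B_n}\}$ is $\ell_N$-dominated. Next, on $B_n$ we have, for all $\lambda\ge0$,
$$
N(\lambda)\Phi(|x_n|)\le C\Phi(\lambda|x_n|)+e^{-n}\Phi(|x_n|).
$$
Outside $[e^{-n},1]$ this follows from $N(\lambda)\le\lambda$ and convexity. Put $g_n=\chi_{B_n}\Phi(|x_n|)/x_n$. Jensen's inequality for the measure $\chi_{B_n}\Phi(|x_n|)\,dm$, whose mass is at most one, yields
$$
N(|\langle f,g_n\rangle|)\le\int_{B_n}N(|f/x_n|)\,\Phi(|x_n|)\le C\int_{B_n}\Phi(|f|)+e^{-n}.
$$
Summing over $n$, we see that $\{g_n\}$ is $\ell_N^*$-dominated.

Given a normalized disjoint sequence $\{y_n\}\subset L_\Phi^*$, apply the claim to norming functions $x_n$ supported in $\supp y_n$. The functions $x_n\chi_{B_n}$ show that a subsequence is $\ell_N^*$-normed. Given a normalized disjoint sequence $\{x_n\}\subset L_\Phi$, apply the claim to $y_n=\Phi(|x_n|)/x_n$. These are bounded in $L_\Phi^*$ because $|fy_n|\le\Phi(|f|)+\Phi(|x_n|)$. The functions $g_n$ show that a subsequence is $\ell_N$-normed. This proves homogeneity.

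The formal identities between $\ell_2$ and $\ell_{N_1}$ are unbounded. So are $R_{\ell_{N_1}}$ and $C_{\ell_{N_1}}$, by \eqref{unb}. The operators $R_{\ell_2}$ and $C_{\ell_2}$ are bounded, and they are not strictly singular because $C_{\ell_2}R_{\ell_2}$ is the identity. By Theorem~\ref{crit}, $L_\Phi$ has the Kato property.

Finally, take normalized multiples of disjoint characteristic functions whose heights form a sparse subsequence of $\{e^{t_i}\}$. They satisfy \eqref{local} on their whole supports with $N=N_1$, so they are equivalent to the basis of $\ell_{N_1}$. With heights $e^{(t_{i-1}+t_i)/2}$ we get the basis of $\ell_2$ in the same way. Hence $L_\Phi$ is not DH.
\end{proof}

\section{A homogeneous sequence space incomparable with $\ell_2$}

\begin{theor}\label{seq}
There is a reflexive symmetric sequence space $E$ which is $E$-homogeneous and incomparable with $\ell_2$. Both $E$ and $E^*$ are $3/2$-convex with constant one.
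\end{theor}

The space will be a product $F_1^{1/2}(F_2^*)^{1/2}$, where $F_1$ and $F_2$ are close to $c_0$. Choose inductively increasing exponents $q_k\ge(k+1)^2$ and integers $n_k$ so that, with $\mu_k=n_k^{1/q_k}$,
\begin{equation}\label{param}
\mu_k\ge k\,\mu_1\cdots\mu_{k-1},\qquad n_k^{1/q_{k+1}}\le2 .
\end{equation}
Put $\theta_k=k/(2k+2)$. Since $\theta_k/\theta_{k+1}=1-(k+1)^{-2}$, we have
\begin{equation}\label{lambda}
\lambda_k:=\big((\theta_k/\theta_{k+1})^{q_k}+\theta_k^{q_k}\big)^{1/q_k}\le(e^{-1}+2^{-4})^{1/q_k}<1 .
\end{equation}
Fix $\Sigma\subset\mathbb N$. For $k\in\Sigma$ let $p_k(y)=\max_{|A|\le n_k}\|Ay\|_{q_k}$ and $c_k=\mu_k$. For $k\notin\Sigma$ let $p_k(y)=\|y\|_\infty$ and $c_k=1$. In both cases $p_k(y)\le c_k\|y\|_\infty$.

Given symmetric norms $\nu_1,\nu_2,\dots$, we consider two kinds of maps. A {\it substitution} is a map $Dy=\sum y_iz_i$, where the vectors $z_i$ are disjoint, possibly zero, and $\sup_k\nu_k(z_i)\le1$. A {\it $k$-admissible map} has the form
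$$
Qy=\sum_{j=1}^l\nu_{N_j}(A_jy)\,e_j ,
$$
where $A_1,\dots,A_l$ are disjoint non-empty finite sets and
$$
k<N_1<\dots<N_l,\qquad N_{j+1}>|A_j| .
$$
Deleting some of the pairs $(A_j,N_j)$ preserves admissibility. We fix a free ultrafilter $\cU$ on $\mathbb N$.

\begin{prop}\label{norms}
There are symmetric norms $\nu_1\ge\nu_2\ge\dots$ on $c_{00}$ such that

{\rm(a)} $\nu_k$ is $q_k$-convex with constant one, and $p_k\le\nu_k\le c_k\nu_{k+1}$;

{\rm(b)} $\nu_1(Dy)\le4\nu_1(y)$ and $\nu_1(Qy)\le4\nu_1(y)$ for all substitutions $D$ and all $1$-admissible maps $Q$;

{\rm(c)} if $\sup_n\nu_1(y^n)<\infty$ and $\lim_{k\to\infty}\lim_{n,\cU}\nu_k(y^n)=0$, then $\lim_{n,\cU}\nu_1(y^n)=0$.
\end{prop}

\begin{proof}
{\it Step 1.} We first work in $\mathbb R^d$, with $\nu_k=\|\cdot\|_\infty$ for $k>d$. We look for symmetric norms $\nu_k$, $q_k$-convex with constant one, such that for $k\le d$
\begin{equation}\label{fix}
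\nu_k(y)=\max\Big\{\nu_{k+1}(y),\ p_k(y),\ \theta_k\sup_D\nu_k(Dy),\ \theta_k\sup_Q\nu_k(Qy)\Big\}.
\end{equation}
Here $D$ runs over the substitutions and $Q$ over the $k$-admissible maps of $\mathbb R^d$.

Write $\nu_k(y)=u_k(|y|^{q_k})^{1/q_k}$. The tuples $(u_1,\dots,u_d)$ of symmetric norms form a compact convex subset of $C([-1,1]^d)^d$. For any such tuple, the $q_k$-th power of each term on the right of \eqref{fix} is a monotone sublinear function of $|y|^{q_k}$. For the first and last terms this uses that $\nu_N$ is $q_k$-convex when $N>k$. For the third it uses $|Dy|^{q_k}=\sum|y_i|^{q_k}|z_i|^{q_k}$. The right side is also invariant under permutations and equals $1$ at $e_1$. So it defines a map of our compact convex set into itself. This map is continuous: if two systems $(\nu_k)$ agree up to a factor $1+\varepsilon$, their images agree up to a factor $(1+\varepsilon)^2$. Schauder's theorem gives a solution of \eqref{fix}.

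The solution decreases in $k$. If $O$ is a substitution or a $k$-admissible map, then
\begin{equation}\label{closed}
\nu_k(Oy)\le\theta_k^{-1}\nu_k(y).
\end{equation}
For $k\le d$ this follows from \eqref{fix}, and for $k>d$ it is trivial.

{\it Step 2.} Let $k\le d$, and let $K\ge1$ be the least constant with $\nu_k\le K\nu_{k+1}$ on $\mathbb R^d$. By \eqref{closed} for $k+1$,
\begin{equation}\label{gainD}
\theta_k\nu_k(Dy)\le K\frac{\theta_k}{\theta_{k+1}}\,\nu_{k+1}(y)\le\lambda_kK\nu_{k+1}(y).
\end{equation}
If $Q$ is $k$-admissible, each coordinate of $Qy$ is at most $\nu_{k+1}(y)$. Deleting the first coordinate leaves a $(k+1)$-admissible map. Hence, by $q_k$-convexity,
\begin{equation}\label{gainQ}
\theta_k\nu_k(Qy)\le\Big(\Big(K\frac{\theta_k}{\theta_{k+1}}\Big)^{q_k}+\theta_k^{q_k}\Big)^{1/q_k}\nu_{k+1}(y)\le\lambda_kK\nu_{k+1}(y).
\end{equation}
Now \eqref{fix} gives $K\le\max(c_k,\lambda_kK)$. By \eqref{lambda}, $K\le c_k$.

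{\it Step 3.} Denote the solution in $\mathbb R^d$ by $(\nu_k^d)$, and let $d_n\to\infty$. For a sequence $y=(y^n)$ with $y^n\in\mathbb R^{d_n}$ and $\sup_n\nu_1^{d_n}(y^n)<\infty$, put $\bar\nu_k(y)=\lim_\cU\nu_k^{d_n}(y^n)$. Let $\cN$ be the set of those $y$ for which $\bar\nu_k(y)\to0$ as $k\to\infty$. We show that $\bar\nu_k=\bar\nu_{k+1}$ on $\cN$ for every $k$. This implies $\bar\nu_1=0$ on $\cN$.

Let $K\ge1$ now be the least constant with $\bar\nu_k\le K\bar\nu_{k+1}$ on $\cN$. It is finite by Step~2. Take $y\in\cN$. Then $\lim_\cU\|y^n\|_\infty=0$, and so $\lim_\cU p_k(y^n)=0$. For any substitutions $D^n$, the sequence $(D^ny^n)$ belongs to $\cN$ by \eqref{closed}. Therefore \eqref{gainD} holds with $\bar\nu$ in place of $\nu$.

Next, let $Q^n$ be $k$-admissible maps, given by pairs $(A_j^n,N_j^n)$. Put $N_j^n=\infty$ when the $j$-th pair is absent. The set
$$
S=\{j:\ \lim\nolimits_\cU N_j^n<\infty\}
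$$
is an initial segment of $\mathbb N$, possibly empty or infinite. If $j+1\in S$, then $\lim_\cU|A_j^n|<\infty$, so the $j$-th coordinate of $Q^ny^n$ tends to zero along $\cU$. Let $w^n$ be $Q^ny^n$ with the coordinate $\max S$ replaced by zero. If $S$ has no largest element, let $w^n=Q^ny^n$. In either case, every coordinate of $w^n$ with index in $S$ tends to zero along $\cU$.

Fix $N$. The indices $j$ with $N_j^n\le N$ satisfy $j\le N$, and for $\cU$-almost all $n$ they all lie in $S$. So they contribute nothing to $\bar\nu_N(w)$. The other pairs form an $N$-admissible map. By \eqref{closed},
$$
\bar\nu_N(w)\le\theta_N^{-1}\bar\nu_N(y)\qquad\text{for all }N .
$$
Thus $w\in\cN$, and therefore $\bar\nu_k(w)\le K\theta_{k+1}^{-1}\bar\nu_{k+1}(y)$. The deleted coordinate is at most $\nu_{k+1}^{d_n}(y^n)$. So \eqref{gainQ} also holds with $\bar\nu$ in place of $\nu$. Choose $D^n$ and $Q^n$ which attain the suprema in \eqref{fix} up to $1/n$, and pass to the limit. We obtain $K\le\max(1,\lambda_kK)$, that is, $K=1$.

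{\it Step 4.} Choose a sequence of dimensions along which $\nu_k^d(y)$ converges for all $k$ and all $y\in c_{00}$, and call the limit $\nu_k(y)$. Properties (a) and (b) pass to the limit; recall that $\theta_1=1/4$. For (c), choose $d_n\ge n$ with $y^n\in\mathbb R^{d_n}$ and $|\nu_k^{d_n}(y^n)-\nu_k(y^n)|<1/n$ for $k\le n$, and apply Step~3.
\end{proof}

Let $F=F_\Sigma$ be the completion of $c_{00}$ in the norm $\nu_1$. By (b), every bounded disjoint sequence in $F$ is $F$-dominated. In the dual space the following weaker statement holds.

\begin{lemma}\label{piece}
Let $a_n,b_n\in c_{00}$ be non-negative, with $\|a_n\|_F\le1$, $\|b_n\|_{F^*}\le1$ and $\langle a_n,b_n\rangle=1$. Suppose that the $b_n$ are disjoint. Then, after passing to a subsequence, there is an $F^*$-dominated sequence $\{g_n\}$ with $0\le g_n\le b_n$ and $\inf\langle a_n,g_n\rangle>0$.
\end{lemma}

\begin{proof}
Let $\nu_N^*$ be the norm dual to $\nu_N$. By the finite-dimensional duality between intersections and sums,
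\begin{align*}
\kappa_n(N)&:=\max\{\langle a_n,g\rangle:\ 0\le g\le b_n,\ \nu_N^*(g)\le1\}\\
&\phantom{:}=\min\{\nu_N(a)+\langle a_n-a,b_n\rangle:\ 0\le a\le a_n\}.
\end{align*}
Suppose that $\inf_N\lim_\cU\kappa_n(N)=0$. Choose $L_j$ with $\lim_\cU\kappa_n(L_j)<2^{-j-1}$, $j\ge1$, and let $a_{n,j}$ attain the minimum in $\kappa_n(L_j)$. Let $y^n$ be the pointwise infimum of $a_n$ and of those $a_{n,j}$ for which $\kappa_n(L_j)<2^{-j-1}$. Then
$$
\nu_1(y^n)\ge\langle y^n,b_n\rangle\ge1-\sum_j2^{-j-1}=\frac12,\qquad\lim\nolimits_\cU\nu_{L_j}(y^n)\le2^{-j-1}.
$$
This contradicts Proposition~\ref{norms}(c).

So there is $\eta>0$ such that, for each $N$, we have $\kappa_n(N)>\eta$ for infinitely many $n$. Put $A_n=\supp b_n$. Choosing levels and terms alternately and relabelling, we get $1<N_1<N_2<\dots$ with $N_{n+1}>|A_n|$ and $\kappa_n(N_n)>\eta$. Let $g_n$ attain the maximum in $\kappa_n(N_n)$. Then $|\langle y,g_n\rangle|\le\nu_{N_n}(A_ny)$, and Proposition~\ref{norms}(b) gives $\|(\langle y,g_n\rangle)_n\|_F\le4\|y\|_F$. By duality, $\{g_n\}$ is $F^*$-dominated.
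\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
Let $F_1$ and $F_2$ be the spaces $F_\Sigma$ for the sets of odd and of even integers. Put $E=F_1^{1/2}(F_2^*)^{1/2}$. The dual norm is that of $F_2^{1/2}(F_1^*)^{1/2}$, so duality just interchanges $F_1$ and $F_2$. Both $F_i$ are $3$-convex with constant one. By H\"older's inequality, both products are $3/2$-convex with constant one. Hence $E$ is uniformly convex \cite[Theorem~1.f.1]{LT2}, and in particular reflexive.

Let $f_i(n)=\|e_1+\dots+e_n\|_{F_i}$. The norm of $e_1+\dots+e_n$ is at most $(nf_1(n)/f_2(n))^{1/2}$ in $E$, and at most $(nf_2(n)/f_1(n))^{1/2}$ in $E^*$. For odd $k$, Proposition~\ref{norms}(a) and \eqref{param} give
$$
f_1(n_k)\ge\mu_k,\qquad f_2(n_k)\le\mu_1\cdots\mu_{k-1}\,n_k^{1/q_{k+1}}\le2\mu_k/k .
$$
So $E^*\not\subset\ell_2$, that is, $\ell_2\not\subset E$. Even $k$ give $E\not\subset\ell_2$.

It remains to prove homogeneity. By symmetry, it suffices to show that a seminormalized disjoint sequence $\{y_n\}\subset E^*$ has an $E^*$-normed subsequence. After restricting to finite sets, changing signs and rescaling, we may assume that $y_n\in c_{00}$, $y_n\ge0$ and $\|y_n\|=1$. Choose $x_n\ge0$ with $\|x_n\|_E=\langle x_n,y_n\rangle=1$, and factor
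$$
x_n^2=a_nb_n,\qquad y_n^2=a_n'b_n' .
$$
Here $a_n$, $b_n$, $a_n'$, $b_n'$ are non-negative and lie in the unit balls of $F_1$, $F_2^*$, $F_2$, $F_1^*$, respectively. All these vectors can be taken supported in $\supp y_n$. Since
$$
1=\langle x_n,y_n\rangle\le\langle a_n,b_n'\rangle^{1/2}\langle a_n',b_n\rangle^{1/2}\le1,
$$
equality holds in the Cauchy--Schwarz inequality. Therefore $a_nb_n'=a_n'b_n=x_ny_n$.

Apply Lemma~\ref{piece} in $F_2$ to $a_n'$ and $b_n$. Along a subsequence we get an $F_2^*$-dominated sequence $g_n=\tau_nb_n$, with multipliers $0\le\tau_n\le1$ and $\inf\langle a_n',g_n\rangle>0$. Put $v_n=(a_ng_n)^{1/2}=\tau_n^{1/2}x_n$. Then $\langle v_n,y_n\rangle\ge\langle a_n',g_n\rangle$. If $\xi_n^2\le\alpha_n\beta_n$ with $\alpha_n,\beta_n\ge0$, then by disjointness
$$
\Big(\sum\xi_nv_n\Big)^2\le\Big(\sum\alpha_na_n\Big)\Big(\sum\beta_ng_n\Big).
$$
As $\{a_n\}$ is $F_1$-dominated, it follows that $\{v_n\}$ is $E$-dominated.
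\end{proof}

\begin{rem}
Every seminormalized weakly null sequence in $E$ has an almost disjoint subsequence. So the two parts of Lemma~\ref{factor} show that the identity of $E$ factors through every non-compact operator on $E$. Thus, as for $\ell_p$ and $c_0$ \cite{GMF}, the compact operators form the only non-trivial closed ideal of operators on $E$.
\end{rem}

\section{Spaces with the Kato property and a prescribed fundamental function}

\begin{theor}\label{main}
Let $\varphi$ be an increasing concave function on $[0,1]$ satisfying \eqref{nontriv}. There is a reflexive r.i. space $X$ with fundamental function $\varphi$ such that

{\rm(a)} $X$ and $X^*$ have the Kato property;

{\rm(b)} no disjoint sequence in $X$ or in $X^*$ is equivalent to the unit vector basis of $\ell_2$.

\noindent The space $X$ is an interpolation space between $\Lambda(\varphi)$ and $M(\tilde\varphi)$. If the dilation indices of $\varphi$ are non-trivial, then $X$ is superreflexive.
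\end{theor}

Let $E$ be the space of Theorem~\ref{seq}. The Hardy operator
$$
(\cH a)_j=\frac1j\sum_{i\le j}a_i=\int_0^1a_{\lceil tj\rceil}\,dt
$$
is bounded on $E$ and on $E^*$. Indeed, the sequence $(a_{\lceil tj\rceil})_j$ repeats each $a_i$ at most $\lceil1/t\rceil$ times, so by $3/2$-convexity its norm is at most $\lceil1/t\rceil^{2/3}\|a\|$. Hence the transpose $\cH^*$ is also bounded on both spaces.

Write $\Lambda=\Lambda(\varphi)$ and $M=M(\tilde\varphi)$. For $x\in M$ and $j\in\mathbb N$ put
$$
|x|_j=\inf\{j^{-1}\|x_0\|_\Lambda+\|x_1\|_M:\ x=x_0+x_1\}.
$$
These norms decrease in $j$, and $j^{-1}\|x\|_M\le|x|_j\le\|x\|_M$. Let $X(E,\varphi)$ consist of all $x\in M$ with $(|x|_j)_j\in E$, normed by $\|(|x|_j)_j\|_E$. This is a space of the real $K$-method, so it is an r.i. interpolation space between $\Lambda$ and $M$. Since $|\chi_A|_j=\varphi(m(A))/j$ and $(1/j)_j=\cH e_1\in E$, its fundamental function is a constant multiple of $\varphi$.

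We shall use twice the following observation. If $G$ is a sublinear map, bounded from $\Lambda$ to $\ell_1$ and from $M$ to $\ell_\infty$, then the $j$-th largest term of $|Gx|$ is at most $C|x|_j$. Consequently,
\begin{equation}\label{interp}
\|Gx\|_E\le C\|x\|_{X(E,\varphi)} .
\end{equation}

\begin{prop}\label{real}
The space $X=X(E,\varphi)$ is reflexive and $E$-homogeneous. Up to an equivalent norm, $X^*=X(E^*,\psi)$, where $\psi$ is the least concave majorant of $\tilde\varphi$.
\end{prop}

\begin{proof}
Let $M_0$ be the closure of $L_\infty$ in $M$. It contains $\Lambda$ and has order continuous norm. If $x\in X$, then $|x|_j\to0$, so $x\in M_0$. Since $E$ is order continuous, so is $X$. In particular, $\Lambda$ is dense in $X$ and $X^*=X'$.

We compute the dual by the usual argument for the real method (cf. \cite[Chapter~3]{BL}). The dual of $(M_0,|\cdot|_j)$ is $M'$ with the norm $J_j(y)=\max(\|y\|_{M'},j\|y\|_{\Lambda'})$. Put
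$$
|y|_j'=\inf\{j^{-1}\|v\|_{M'}+\|w\|_{\Lambda'}:\ y=v+w\}.
$$
Then $\|(|y|_j')_j\|_{E^*}$ is equivalent to the norm of $X(E^*,\psi)$.

The space $X$ is a subspace of the $E$-sum of the spaces $(M_0,|\cdot|_j)$. By the Hahn--Banach theorem, each $y\in X^*$ can be written as $\sum y_j$, where $u=(J_j(y_j))_j$ satisfies $\|u\|_{E^*}\le\|y\|$. Splitting the sum at $i$ gives $|y|_i'\le(\cH u)_i+(\cH^*u)_i$. So $X^*\subset X(E^*,\psi)$.

Conversely, let $y\in X(E^*,\psi)$. For $k\ge0$ write $y=v_k+w_k$ with $2^{-k}\|v_k\|_{M'}+\|w_k\|_{\Lambda'}\le2|y|'_{2^k}$. Then $y=v_0+\sum_{k\ge0}(v_{k+1}-v_k)$ in $\Lambda'$, and
$$
J_1(v_0)\le2|y|_1',\qquad J_{2^k}(v_{k+1}-v_k)\le8\cdot2^k|y|'_{2^k}.
$$
For $x\in\Lambda$ we obtain
$$
|\langle x,y\rangle|\le10\sum_{k\ge0}2^k|x|_{2^k}|y|'_{2^k}\le20\sum_j|x|_j|y|_j' .
$$
Thus $X^*=X(E^*,\psi)$. The same argument for $(E^*,\psi)$ shows that $X$ is reflexive.

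By this duality, it remains to show that a normalized disjoint sequence $\{x_n\}\subset X$ has an $E$-normed subsequence; the proof for $X^*$ is identical. After passing to a subsequence, there are two cases.

Suppose that $\|x_n\|_M\to0$. The vectors $s^n=(|x_n|_j)_j$ are normalized in $E$ and tend to zero coordinatewise. So we may assume that $\|I_ns^n\|_E\ge1/2$ for disjoint finite sets $I_n$. Since $E$ is $E$-homogeneous, along a subsequence there is an $E^*$-dominated sequence $\sigma^n\ge0$ with $\supp\sigma^n\subset I_n$ and $\inf\langle s^n,\sigma^n\rangle>0$. Choose $y_{n,j}$ with $J_j(y_{n,j})=1$ and $\langle x_n,y_{n,j}\rangle=|x_n|_j$, and put $y_n=\sum_j\sigma_j^ny_{n,j}$. Then $\langle x_n,y_n\rangle=\langle s^n,\sigma^n\rangle$, and
$$
\Big|\Big\langle x,\sum a_ny_n\Big\rangle\Big|\le\Big\langle(|x|_j)_j,\sum|a_n|\sigma^n\Big\rangle\le C\|x\|_X\|a\|_{E^*}.
$$

Suppose now that $\|x_n\|_M>\delta>0$. There are sets $A_n\subset\supp x_n$, of measure $t_n\to0$, such that the functions
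$$
y_n=\frac{\varphi(t_n)}{t_n}\,\chi_{A_n}\sign x_n
$$
satisfy $\langle x_n,y_n\rangle>\delta$. By \eqref{nontriv}, we may assume that $\varphi(t_{n+1})\le\varphi(t_n)/2$ and $\tilde\varphi(t_{n+1})\le\tilde\varphi(t_n)/2$. Then, for any set $B$ of measure $t$,
$$
\int_B\sum_n|y_n|\le\sum_{t_n\le t}\varphi(t_n)+\sum_{t_n>t}\frac t{\tilde\varphi(t_n)}\le4\varphi(t).
$$
So $\sum|y_n|\in\Lambda'$, and $Gx=(\langle x,y_n\rangle)_n$ is bounded from $\Lambda$ to $\ell_1$. It is clearly a contraction from $M$ to $\ell_\infty$. By \eqref{interp}, $\{y_n\}$ is $E^*$-dominated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=X(E,\varphi)$, with the norm rescaled so that the fundamental function is $\varphi$. By Proposition~\ref{real}, $X$ is $E$-homogeneous and $X^*$ is $E^*$-homogeneous. Both $E$ and $E^*$ are incomparable with $\ell_2$. So (a) follows from \eqref{unb} and Theorem~\ref{crit}. If a disjoint sequence in $X$ were equivalent to the basis of $\ell_2$, Lemma~\ref{factor}(b) would give $\ell_2\subset E$. The same applies to $X^*$ and $E^*$, which proves (b).

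Let the dilation indices of $\varphi$ be non-trivial. For $1<p\le3/2$ consider the sublinear map
$$
(Gx)_k=\varphi(2^{-k})\Big(2^k\int_0^{2^{-k}}x^*(s)^p\,ds\Big)^{1/p},\qquad k\ge1 .
$$
If $p$ is close enough to $1$, then for some $\varepsilon>0$
$$
(Gx)_k\le\varphi(2^{-k})\sum_{i>k}2^{-(i-k)/p}x^*(2^{-i})\le C\sum_{i>k}2^{-\varepsilon(i-k)}\varphi(2^{-i})x^*(2^{-i}).
$$
Also $\varphi(t)x^*(t)\le\|x\|_M$ and, by the lower bound on the growth of $\varphi$, $\sum_i\varphi(2^{-i})x^*(2^{-i})\le C\|x\|_\Lambda$. Hence \eqref{interp} applies to $G$.

In the other direction, put
$$
La=\sum_{k\ge1}\frac{a_k}{\varphi(2^{-k})}\,\chi_{(2^{-k},2^{1-k}]} .
$$
This operator is bounded from $\ell_1$ to $\Lambda$. It is bounded from $\ell_\infty$ to $M$ because $1/\varphi\in M$. So $|La|_j\le C(\cH a^*)_j$, and $L$ is bounded from $E$ to $X$. Since $x^*\le LGx$, we get $\|x\|_X\asymp\|Gx\|_E$.

Each coordinate of $G$ is a $p$-convex norm, and $E$ is $p$-convex. Therefore $X$ is $p$-convex. The same argument applies to $X^*=X(E^*,\psi)$, so $X$ is $q$-concave for some $q<\infty$. Thus $X$ is superreflexive \cite[Section~1.f]{LT2}.
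\end{proof}

\begin{cor}\label{fund}
An increasing concave function $\varphi$ on $[0,1]$ is the fundamental function of an r.i. space with the Kato property if and only if it is equivalent neither to $1$ nor to $t$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{main}. In the excluded cases the space is $L_\infty$ or $L_1$. On $L_\infty$, compose $C_{\ell_2}$ with the inclusion $\ell_2\subset c_0$ and an embedding of $c_0$. On $L_1$, compose a projection onto a copy of $\ell_1$ with $R_{\ell_1}$. Both operators are strictly singular and not compact.
\end{proof}

Two questions are not settled here. The first is whether an r.i. space which is DH, has non-trivial Boyd indices and has the Kato property must be $2$-DH. The second is how to describe all Orlicz functions $\Phi$ for which $L_\Phi$ has the Kato property; Theorem~\ref{crit} applies only to those spaces that are $\cE$-homogeneous for some family $\cE$.

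\end{document}
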